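\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{{\cal D}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\large\bf TRANSITIONS BETWEEN GAUGES AND THE OBSTRUCTION\\
TO UNITARITY IN EXTENDED PHASE SPACE\\
QUANTUM GEOMETRODYNAMICS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It has been argued that in extended phase space quantum geometrodynamics
unitarity fails at a boundary between regions with different gauge
conditions, because the measure in the scalar product changes there. We
calculate the boundary operator for the minisuperspace models of this
approach. The change of measure contributes only a unitary factor. The
violation comes from a ghost term, which mixes states of positive and
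negative norm by a hyperbolic rotation through the angle
$\frac12\ln(N_1/N_2)$, where $N_1$, $N_2$ are the two lapse functions. We
then ask whether another scalar product, possibly nonlocal and gauge
dependent, could restore unitarity. If the supermetric is indefinite, none
can, whatever the potential and the local quantum correction to it. When
the operator ordering is covariant under rescalings of the lapse, the
conserved positive semidefinite products are exactly the positive
bisolutions of the Wheeler--DeWitt equation, so that this equation follows
from unitarity. For the ordering used in the original model, with the usual
parameterizations of the lapse, the only such product is zero. In an
exactly solvable model every nonzero physical state grows exponentially
under a suitable, arbitrarily small, periodic change of gauge. In
conclusion we discuss irreversibility and wave function reduction.
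\end{abstract}

\section{Introduction}

The choice of a Hilbert space is an old difficulty of quantum
geometrodynamics. The Wheeler--DeWitt equation \cite{DeWitt} contains no
external time and does not by itself supply a positive scalar product. The
extended phase space approach of Savchenko, Shestakova and Vereshkov
\cite{SSV} replaces it by a Schr\"odinger equation obtained from the
gauge-fixed action. Each gauge then has a Hamiltonian and a positive scalar
product of its own, and one has to explain how they are related.

Shestakova \cite{Sh05} considered a spacetime made of successive regions
with different gauges, and described its evolution by the product
\begin{equation}\label{chain}
\cdots e^{-iH_3(t_3-t_2)}\,\Pp_2\,e^{-iH_2(t_2-t_1)}\,\Pp_1\,
e^{-iH_1(t_1-t_0)} .
\end{equation}
Here $\Pp_j$ projects a state onto a basis of the next Hilbert space. Since
the measure depends on the gauge \cite{Sh02}, she concluded that unitarity
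is broken at the boundaries, and asked whether this leads to instability,
irreversibility or a change of entropy. The operators $\Pp_j$ were not
calculated. They are also left unspecified in the recent accounts
\cite{Sh26a,Sh26b}, the first of which calls the gravitational origin of
non-unitarity an open question.

A change of measure cannot decide this question. Quantum mechanics with a
time-dependent scalar product can be formulated unitarily, as Mostafazadeh
has shown in detail \cite{Most}. One has to find the transition law that
the action prescribes, and then test it against all scalar products.

We do both for the class of models of \cite{Sh05}. Two earlier results are
close to ours. Ferraro and Sforza \cite{FS} represented a rescaling of the
Hamiltonian constraint by a transformation that rescales a ghost and
preserves the indefinite BRST product. Our transition operator has this
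form; we obtain it from the evolution equation and find its effect on the
positive-norm states. It is also known that the components of a BRST wave
function with extreme ghost numbers correspond to Dirac states and to the
states of refined algebraic quantization \cite{Shvedov,HM}, and that group
averaging is, under suitable assumptions, the unique product of the latter
scheme \cite{GM}. Those constructions impose the constraint or BRST
invariance from the start, which the extended phase space approach declines
to do. We impose neither. Our main result, Result 3, derives the constraint
from positivity and conservation of the scalar product. To our knowledge it
is new.

Section 2 collects the formulae of the model. In Section 3 we derive the
Schr\"odinger equation for a time-dependent gauge and calculate $\Pp_j$.
The conserved scalar products are determined in Section 4. Section 5 gives
an exact unstable solution, and in Section 6 we return to the questions of
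\cite{Sh05}.

\section{The physical Hilbert space and the ghost sector}

The model has the effective action \cite{Sh05}
\begin{equation}\label{action}
S=\int dt\Bigl\{\frac v2\gamma_{ab}\dot Q^a\dot Q^b-\frac{U(Q)}v
+\pi_0(\dot\mu-f_{,a}\dot Q^a)-iw\dot{\bar\theta}\dot\theta\Bigr\},
\qquad w=\frac v{v_{,\mu}},
\end{equation}
for the gauge $\mu=f(Q)+k$ with constant $k$. Here $Q\in\mathbb R^K$, the
gauge variable $\mu$ ranges over an open interval, and $\theta,\bar\theta$
are ghosts. All functions are smooth and real. The function $v(\mu,Q)>0$ is
inversely proportional to the lapse $N$, and $v_{,\mu}\ne0$. The
supermetric $\gamma_{ab}$ is constant, nondegenerate and, as usual in
gravity, indefinite; in particular $K\ge2$. The Hamiltonian is
\begin{equation}\label{H}
H=-\frac iw\,\partial_\theta\partial_{\bar\theta}+H_f,\qquad
H_f=-\frac1{2M}\,\partial_a\frac Mv\gamma^{ab}\partial_b+\frac{U-V}v,
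\qquad M=\frac{v^{K/2}}{|w|},
\end{equation}
where $\partial_a$ is taken at fixed $k=\mu-f$. The label $k$ is conserved.
We treat each value of $k$ separately and evaluate all functions at
$\mu=f+k$.

We assume only that the quantum correction $V$ is {\it local}: it is a
smooth real function of $Q$ and of finitely many derivatives of $f$ at $Q$.
An example is the correction used in \cite{Sh02}. With
$\Box=\gamma^{ab}\partial_a\partial_b$ it reads
\begin{equation}\label{V}
V=\frac{5(\partial w)^2}{12w^2}+\frac{\Box w}{3w}
+\frac{K-2}{6}\,\frac{\partial v\cdot\partial w}{vw}
-\frac{K^2-7K+6}{24}\,\frac{(\partial v)^2}{v^2}
+\frac{1-K}6\,\frac{\Box v}v .
\end{equation}

We need only the wave functions that are odd in the ghosts,
\begin{equation}\label{odd}
\Psi=A\bar\theta+iB\theta
=\Psi_+(\bar\theta+i\theta)+\Psi_-(\bar\theta-i\theta),\qquad
\Psi_\pm=\tfrac12(A\pm B).
\end{equation}
The first term of $H$ annihilates them. Integration over the ghosts,
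normalized as in \cite{Sh05}, gives the indefinite product
\begin{equation}\label{Krein}
[\Psi,\Psi']=\frac12\int(A^*B'+B^*A')M\,dQ
=\int(\Psi_+^*\Psi_+'-\Psi_-^*\Psi_-')M\,dQ .
\end{equation}
The physical Hilbert space of \cite{Sh05} is the subspace $\Psi_-=0$, that
is, $L^2(M\,dQ)$.

To compare gauges, fix a reference gauge $f_0$ and let $n=v_0/v=N/N_0$ be
the relative lapse. Put $r=(M/v)^{1/2}$. The identity
$r^{-2}\partial_ar^2\gamma^{ab}\partial_b=r^{-1}(\Box-(\Box r)/r)\,r$ gives
\begin{equation}\label{Cf}
M^{1/2}H_fM^{-1/2}=n^{1/2}C_f\,n^{1/2},\qquad
C_f=v_0^{-1/2}\bigl(-\tfrac12\Box+U+Z_f\bigr)v_0^{-1/2},
\end{equation}
where $Z_f=(\Box r)/2r-V$. We write
\begin{equation}\label{C}
C_f=C+W_f,\qquad W_f=\frac{Z_f-Z_{f_0}}{v_0},\qquad
C=-\tfrac12\partial_ag^{ab}\partial_b+\tilde U,\qquad
g^{ab}=\frac{\gamma^{ab}}{v_0},
\end{equation}
with a smooth real function $\tilde U$. Thus $C$ is the Wheeler--DeWitt
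operator in the reference gauge. It is symmetric on
$\D=C_0^\infty(\mathbb R^K)$ for the product $\langle\,,\rangle$ of
$L^2(dQ)$.

We call the ordering {\it covariant} if $W_f=0$ for all $f$, as happens for
$V=(\Box r)/2r$. This is the invariance under rescalings of the lapse that
Halliwell used to select the conformal ordering \cite{Hall}.

\section{Time-dependent gauges and the transition between regions}

Consider, as in \cite{Sh05}, the gauge $\mu=f(Q,t)+k$. Under the gauge
transformations $\delta\mu=w\dot\theta-\dot\mu\theta$,
$\delta Q^a=-\dot Q^a\theta$ one has
\begin{equation}
\delta(\mu-f)=w\dot\theta-f_{,t}\theta
-(\dot\mu-f_{,a}\dot Q^a-f_{,t})\theta .
\end{equation}
In the Faddeev--Popov action the last term is absorbed by a shift of
$\pi_0$, just as it is in (\ref{action}). The last two terms of
(\ref{action}) therefore become
\begin{equation}\label{newterms}
\pi_0(\dot\mu-f_{,a}\dot Q^a-f_{,t})
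-iw\dot{\bar\theta}\Bigl(\dot\theta-\frac{f_{,t}}w\theta\Bigr).
\end{equation}
If $f$ is a step function of time, the terms with $f_{,t}$ are concentrated
on the steps. They cannot be seen by examining the regions one at a time.

The new Lagrangian is the old one with the velocities $\dot\mu$ and
$\dot\theta$ shifted by $f_{,t}$ and $f_{,t}\theta/w$. Such a shift adds to
the Hamiltonian these quantities multiplied by the conjugate momenta. We
keep the operator (\ref{H}) for the old part and order the added term
symmetrically:
\begin{equation}\label{SE}
i\frac{\partial\Psi}{\partial t}\Big|_\mu=H\Psi
-if_{,t}\Bigl[\partial_\mu+\frac{M_{,\mu}}{2M}
+\frac1w\Bigl(\theta\partial_\theta-\frac12\Bigr)\Bigr]\Psi .
\end{equation}
The added term is Hermitian for (\ref{Krein}) integrated over $\mu$. Indeed,
$-if_{,t}(\partial_\mu+M_{,\mu}/2M)$ is symmetric for the measure
$M\,d\mu$, and the ghost part multiplies $A$ and $B$ by the conjugate
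functions $\pm if_{,t}/2w$. Other orderings of a term linear in the momenta
differ by an imaginary function, so they would not conserve this product.

The ghost part also agrees with the midpoint rule in the path integral. For
a step $\Delta t$ put $\sigma=f_{,t}\Delta t/2w$. The drift
$\theta'-\theta=\sigma(\theta'+\theta)$ is imposed by the Grassmann delta
function $(1+\sigma)\theta-(1-\sigma)\theta'$, and integration over $\theta$
multiplies $A$ by $1+\sigma$ and $B$ by $1-\sigma$. Equation (\ref{SE}) is
the dynamical law used in the rest of the paper.

At fixed $k$ the time derivative is $\partial_t|_\mu+f_{,t}\partial_\mu$,
and $f_{,t}/w=\partial_t\ln v=-\partial_t\ln n$. Equation (\ref{SE}) then
says that $M^{1/2}A$ and $M^{1/2}B$ evolve with the operators
$n^{1/2}C_fn^{1/2}\mp\frac i2\partial_t\ln n$, respectively. In the
variables
\begin{equation}\label{phichi}
\varphi=(nM)^{1/2}A,\qquad \chi=(M/n)^{1/2}B
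\end{equation}
all time derivatives of the gauge disappear:
\begin{equation}\label{sys}
i\partial_t\varphi=nC_f\,\varphi,\qquad
i\partial_t\chi=C_f\,n\,\chi .
\end{equation}

We obtain a sharp boundary as the limit of a thin layer. Let $f_{(s)}$,
$0\le s\le1$, be a smooth path from a gauge $f_1$ to a gauge $f_2$, and take
$f(Q,t)=f_{(t/\tau)}(Q)$. Call the path {\it bounded} if $\ln n$ and $W_f$
are bounded functions of $Q$, continuously differentiable in $s$ in the
supremum norm. Since $C$ is real and symmetric, it has self-adjoint
extensions. Fix any one of them.

We use Kato's theorem (\cite{Kato}; \cite{Pazy}, Ch.~5, Theorem 4.8) in the
following form. Let $\Lambda(t)$ be skew-adjoint for equivalent Hilbert
norms with $\|\cdot\|_t\le e^{c|t-t'|}\|\cdot\|_{t'}$. Let these operators
have a common domain, on which they are strongly $C^1$ in $t$. Then there
is a unique propagator $T(t,t')$ that preserves the domain and satisfies
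$\partial_tT=\Lambda(t)T$ and $\partial_{t'}T=-T\Lambda(t')$ on it.

For a bounded path this applies to $\Lambda=-inC_f$, with domain
${\rm Dom}\,C$ and $\|\varphi\|_t^2=\langle\varphi,n^{-1}\varphi\rangle$.
The second equation (\ref{sys}) is the adjoint one, understood by testing
on ${\rm Dom}\,C$. Its solution is $\chi(t)=T(0,t)^\dagger\chi(0)$. Along a
solution of the first equation,
\[
\Bigl|\frac d{dt}\|\varphi\|_t^2\Bigr|
\le\|\partial_t\ln n\|_\infty\|\varphi\|_t^2 ,
\]
and $\int_0^\tau\|\partial_t\ln n\|_\infty dt$ does not depend on $\tau$.
Hence $\|T(t,t')\|\le c_0$ uniformly in $\tau$. Integrating the two
equations for $T$, we find for $\rho\in\D$
\begin{equation}
\|T(\tau,0)\rho-\rho\|\le c_0\tau\sup_s\|nC_f\rho\|,\qquad
\|T(0,\tau)^\dagger\rho-\rho\|\le c_0\tau\sup_s\|C_fn\rho\| .
\end{equation}
Since $\D$ is dense, both propagators tend strongly to the identity as
$\tau\to0$. So $\varphi$ and $\chi$ are continuous across the boundary. By
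(\ref{phichi}), $M^{1/2}A$ is multiplied by $(n_1/n_2)^{1/2}$ and
$M^{1/2}B$ by its inverse. We have proved the following.

\Result{1}{For every bounded path from $f_1$ to $f_2$, the evolution
{\rm(\ref{SE})} through the layer converges strongly, as $\tau\to0$, to
\begin{equation}\label{J}
\begin{pmatrix}\Psi_+\\ \Psi_-\end{pmatrix}\longmapsto
\sqrt{\frac{M_1}{M_2}}
\begin{pmatrix}\cosh\eta&\sinh\eta\\ \sinh\eta&\cosh\eta\end{pmatrix}
\begin{pmatrix}\Psi_+\\ \Psi_-\end{pmatrix},\qquad
\eta(Q)=\frac12\ln\frac{N_1}{N_2}.
\end{equation}
The limit does not depend on the path, on $U$ and $V$, or on the
self-adjoint extension.}

For a path that is not bounded the same matching holds in the sense of
distributions, provided the solutions stay bounded in $L^2$ on compact sets
as $\tau\to0$. In that case (\ref{sys}) shows directly that
$\langle\rho,\varphi\rangle$ and $\langle\rho,\chi\rangle$ change by
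$O(\tau)$.

The map (\ref{J}) preserves (\ref{Krein}), but it takes physical states out
of the physical subspace. Projecting the result onto a basis of the new
physical space, as in (\ref{chain}), amounts to discarding $\Psi_-$.

\Result{2}{The boundary operator in {\rm(\ref{chain})} is
\begin{equation}\label{P}
\Pp=\sqrt{\frac{M_1}{M_2}}\;\frac{N_1+N_2}{2\sqrt{N_1N_2}},\qquad
\|\Pp\Psi_+\|_{M_2}^2-\|\Psi_+\|_{M_1}^2
=\int\frac{(N_1-N_2)^2}{4N_1N_2}\,|\Psi_+|^2M_1\,dQ .
\end{equation}
It never decreases the norm, and it is unitary only if $N_1=N_2$.}

The factor $\sqrt{M_1/M_2}$ maps $L^2(M_1dQ)$ unitarily onto $L^2(M_2dQ)$.
The whole defect in (\ref{P}) is thus due to the ghost term in
(\ref{newterms}).

\section{Scalar products conserved under changes of gauge}

Results 1 and 2 refer to the product (\ref{Krein}), and one might hope that
another product behaves better. For the projected evolution (\ref{chain})
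this is easily excluded. Passing from $f_1$ to $f_2$ and immediately back
multiplies a state by $\cosh^2\eta$. If $\eta$ is a nonzero constant on the
support of the state, its norm can be preserved only if it is zero.

The unprojected evolution is a harder case, since there the same round trip
is the identity. Suppose that each gauge is given some positive
semidefinite product, that the Hamiltonian is Hermitian for it, and that
the maps (\ref{J}) preserve these products. In the variables
$(\varphi,\chi)$ the maps (\ref{J}) are the identity. All the products are
then a single form $(\,\cdot\,|\,\cdot\,)$, and all the operators
\begin{equation}
L_f(\varphi,\chi)=(nC_f\varphi,\;C_fn\chi)
\end{equation}
are Hermitian for it.

We shall use only the gauges with $n=1+\epsilon\nu$, where $\nu\in\D$ is
real and $\epsilon$ is small. They exist because $v_{,\mu}\neq0$, and they
are joined to $f_0$ by bounded paths. By the locality of $V$, the function
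$W_f$ is smooth in $(\epsilon,Q)$ and supported in ${\rm supp}\,\nu$, and
\begin{equation}
W_f=\epsilon\,\omega+O(\epsilon^2),\qquad \omega=W'[\nu],
\end{equation}
where $W'$ is a linear differential operator with smooth real coefficients.

The form has to be defined on the physical states $(\psi,\psi)$,
$\psi\in\D$, of the reference gauge, and on their images under the $L_f$.
These span all of $\D\oplus\D$. To see this, subtract a physical state from
$L_f(\psi,\psi)$ to get $\epsilon\,(0,[C,\nu]\psi)$, and use
\[
[C,\nu^2]\psi-2[C,\nu](\nu\psi)=g^{ab}\nu_{,a}\nu_{,b}\,\psi
\]
with a function $\nu$ whose gradient is nowhere null on ${\rm supp}\,\psi$.

Accordingly, by a {\it conserved product} we mean a positive semidefinite
sesquilinear form on $\D\oplus\D$, continuous in each argument in the
topology of test functions, for which all these $L_f$ are Hermitian. It
need not be local or bounded in $L^2$.

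By the Schwartz kernel theorem, the restrictions of such a form to the two
components are $\langle\varphi,F\varphi'\rangle$ and
$\langle\chi,G\chi'\rangle$. The operators $F,G:\D\to\D'$ are nonnegative
and have Hermitian distribution kernels $F(Q,Q')$, $G(Q,Q')$. Hermiticity
of $L_f$ implies $FnC_f=C_fnF$ and $GC_fn=nC_fG$. The terms of order zero
and one in $\epsilon$ are
\begin{align}
FC&=CF, & F(\nu C+\omega)&=(C\nu+\omega)F,\label{F}\\
GC&=CG, & G(C\nu+\omega)&=(\nu C+\omega)G.\label{G}
\end{align}
We solve these equations in four steps.

\medskip
{\it Step 1. Solutions supported on the diagonal.} An operator $S$ whose
kernel is supported on $Q=Q'$ is, on any ball, a finite sum
$\sum s_\alpha(Q)(-i\partial)^\alpha$ with distributions $s_\alpha$
(\cite{Horm}, Theorem 5.2.3). Suppose $S\ne0$ on some ball. Let $m$ be its
order there and $s(Q,p)\neq0$ its principal symbol. The principal symbol of
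$C$ is $\gamma(p)/2v_0$, where $\gamma(p)=\gamma^{ab}p_ap_b$. Take
$\nu=Q^a$ on the ball.

If $S$ solves (\ref{G}), then $[SC,\nu]+[S,\omega]=0$. The second
commutator has order at most $m-1$, so the terms of order $m+1$ give
$\partial(s\gamma)/\partial p_a=0$. Contracting with $p_a$ we get
$(m+2)s\gamma=0$, a contradiction. Thus (\ref{G}) has no nonzero solution
supported on the diagonal.

If $S$ solves (\ref{F}), then $[S,\nu]C-[C,\nu]S+[S,\omega]=0$. The terms
of order $m+1$ give
\[
\gamma\,\frac{\partial s}{\partial p_a}=s\,\frac{\partial\gamma}{\partial p_a}.
\]
So $s/\gamma$ is locally independent of $p$ where $\gamma(p)\ne0$. Since
$s$ is a polynomial in $p$, we have $m=2$ and $s=\lambda(Q)\gamma(p)$ with
a nonzero distribution $\lambda$. By polarization there is a $\rho\in\D$,
supported in the ball, with $\int\lambda|\rho|^2dQ\ne0$. For
$\rho_\ell=\rho\,e^{i\ell p_aQ^a}$ and $\ell\to\infty$,
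\begin{equation}\label{sign}
\langle\rho_\ell,S\rho_\ell\rangle
=\ell^2\gamma(p)\int\lambda|\rho|^2dQ+O(\ell).
\end{equation}
Now $\gamma(p)$ takes both signs. Hence $S$ is not nonnegative, and it
remains so after the addition of any operator with a smooth kernel, which
contributes only $O(1)$ to (\ref{sign}).

\medskip
{\it Step 2. The operator $F$.} Apply the second equation (\ref{F}) to a
test function whose support is disjoint from that of $\nu$. The left side
vanishes. Therefore
\begin{equation}\label{offF}
(C\nu+W'[\nu])\,F(Q,Q')=0\qquad\text{for }Q\ne Q',
\end{equation}
where the operator acts on $Q$. This holds for every smooth real $\nu$,
since $\nu$ can be cut off outside a neighbourhood of the point $Q$. Take
(\ref{offF}) for $\nu=Q^c$ and subtract $Q^c$ times (\ref{offF}) for
$\nu=1$. As $[C,Q^c]=-g^{cb}\partial_b-\frac12(\partial_ag^{ac})$ and
$g^{ab}$ is invertible, we obtain the first of the equations
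\begin{equation}\label{beta}
\frac{\partial F}{\partial Q^b}=\beta_b(Q)F,\qquad
\frac{\partial F}{\partial Q'^b}=\beta_b(Q')F\qquad(Q\ne Q'),
\end{equation}
with smooth real functions $\beta_b$ on $\mathbb R^K$. The second follows
because the kernel is Hermitian.

By (\ref{beta}), the Euclidean Laplacian of $F$ in all $2K$ variables is a
smooth multiple of $F$. So $F$ is smooth off the diagonal by elliptic
regularity. The set $Q\ne Q'$ is connected for $K\ge2$. Integrating
(\ref{beta}) along curves, we see that $F$ vanishes either everywhere or
nowhere on this set. In the first case $F=0$ by Step 1.

In the second case (\ref{beta}) implies that $\beta_b\,dQ^b$ is closed.
Then $\beta_b=\partial_b\ln u$ for a smooth $u>0$, and
$F(Q,Q')=c\,u(Q)u(Q')$ off the diagonal, with a constant $c\ne0$. Equation
(\ref{offF}) and the first equation (\ref{F}) now give
\begin{equation}\label{u}
(C\nu+W'[\nu])u=0\quad\text{for all }\nu,\qquad Cu={\rm const}\cdot u .
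\end{equation}
It follows that the smooth kernel $c\,u(Q)u(Q')$ solves (\ref{F})
everywhere. Its difference from $F$ is a solution supported on the
diagonal, and this vanishes by Step 1 because $F\ge0$. In all cases,
therefore, $F$ has rank at most one.

More can be said if $W'$ has the form
\begin{equation}\label{kappa}
W'[\nu]=\kappa(Q)\,g^{ab}\partial_a\partial_b\nu+\text{terms of lower order}.
\end{equation}
Given a point $Q_*$, choose a homogeneous quadratic polynomial $\nu_*$ in
$Q-Q_*$ with $\Box\nu_*\ne0$. The first equation (\ref{u}) for $\nu_*$,
evaluated at $Q_*$, gives $\kappa(Q_*)=\frac12$. So $F=0$ unless
$\kappa\equiv\frac12$. When $F=0$, the Cauchy--Schwarz inequality shows
that the terms of the form that couple $\varphi$ to $\chi$ vanish too.

\medskip
{\it Step 3. The operator $G$ for a covariant ordering.} Here $\omega=0$.
By (\ref{G}), the operator $X=GC=CG$ commutes with multiplication by every
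test function. If $\rho=1$ near ${\rm supp}\,\psi$, then
$X\psi=X(\psi\rho)=\psi X\rho$. Thus $X$ is multiplication by a
distribution $\lambda$. Moreover $CX=CGC=XC$, and the first-order part of
$[C,\lambda]=0$ gives $\partial_a\lambda=0$. So $\lambda$ is a constant.
Positivity of $G$ requires
\[
0\le\langle C\psi,GC\psi\rangle=\lambda\,\langle\psi,C\psi\rangle
\qquad\text{for all }\psi\in\D .
\]
The last factor takes both signs, by (\ref{sign}) with $S=C$. Hence
$\lambda=0$, that is,
\begin{equation}\label{WDW}
CG=GC=0 .
\end{equation}
Conversely, if $G\ge0$ satisfies (\ref{WDW}), then $GCn=0=nCG$ for every
$n$, and $\langle\chi,G\chi'\rangle$ is a conserved product.

\medskip
{\it Step 4. The operator $G$ when {\rm(\ref{kappa})} holds and $\kappa$
has no zeros.} As in Step 2, equation (\ref{G}) gives
$(\nu C+W'[\nu])G(Q,Q')=0$ for $Q\ne Q'$. Subtracting $\nu$ times the same
equation for $\nu=1$, we get
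\[
\bigl(W'[\nu]-\nu W'[1]\bigr)(Q)\;G(Q,Q')=0\qquad(Q\ne Q').
\]
For $\nu=\nu_*$ the first factor does not vanish near $Q_*$. Since $Q_*$ is
arbitrary, $G$ is supported on the diagonal, and $G=0$ by Step 1.

\medskip
The four steps prove our main statement.

\Result{3}{Let the supermetric be indefinite, let $U$ be any smooth
potential, and let $V$ be any local quantum correction.

{\rm(a)} Every conserved product has rank at most one on the
infinite-dimensional space of states $(\varphi,0)$. In particular, no
positive definite conserved product exists.

{\rm(b)} If the ordering is covariant, the conserved products are exactly
the forms
\begin{equation}\label{prod}
(\Psi|\Psi')=\iint\chi^*(Q)\,G(Q,Q')\,\chi'(Q')\,dQ\,dQ',
\end{equation}
where $G$ is a positive semidefinite distribution kernel that satisfies the
Wheeler--DeWitt equation in each argument.

{\rm(c)} If {\rm(\ref{kappa})} holds, $\kappa$ has no zeros and
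$\kappa\not\equiv\frac12$, then the only conserved product is zero.}

In case (b) every vector $L_f\Psi$ is null. After null vectors are factored
out, the Hamiltonian of every gauge is the zero operator. Any nonzero
solution of $Cu=0$ gives an example, $G=u(Q)u^*(Q')$. Another is the group
averaging kernel $\delta(C)$ \cite{GM}, whenever it exists as a
distribution.

Let us apply the result to the correction (\ref{V}). Since
$\ln r=\frac{K-2}4\ln v-\frac12\ln|w|$, the terms of $Z_f$ with second
derivatives are
\[
\frac{7K-10}{24}\,\Box\ln v-\frac7{12}\,\Box\ln|w| .
\]
To first order $\delta\ln v=-\epsilon\nu$ and
$\delta\ln|w|=w_{,\mu}\,\delta\ln v$. So (\ref{kappa}) holds with
\begin{equation}
\kappa=\frac{10-7(K-2w_{,\mu})}{24}.
\end{equation}
If $2w_{,\mu}$ is an integer, this is neither $0$ nor $\frac12$. That
covers the parameterizations $v=1/\mu$, $v=\mu$, $\mu=N$, $\mu=N^2$ and
$\mu=\ln N$. {\it For these parameterizations the model of
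{\rm\cite{Sh05,Sh02}} has no nonzero conserved product, for any potential
and any $K\ge2$.}

The hypothesis on the signature cannot be dropped. Suppose that
$\gamma_{ab}$ is positive definite, the ordering is covariant and
$C\ge{\rm const}>0$. Then
$\langle\varphi,C\varphi'\rangle+\langle\chi,C^{-1}\chi'\rangle$ is a
positive definite conserved product, as one checks at once from
$FnC=CnF$ and $GCn=nCG$.

\section{An exactly solvable model with an instability}

Take the flat isotropic universe with a massless scalar field. Then $K=2$,
$U=0$ and $\Box=2\partial_x\partial_y$ in null coordinates $x,y$ on
minisuperspace. Let $v=1/\mu$, choose $\mu=1$ as the reference gauge, and
consider the periodic gauge
\begin{equation}\label{wave}
n=\mu=1+\epsilon\sin(x-p_0t),\qquad 0<\epsilon<1,\quad p_0\ne0 .
\end{equation}
The functions $v$, $w$, $r$ do not depend on $y$. Hence $\Box r$ and every
term of (\ref{V}) vanish, and $C_f=-\partial_x\partial_y$ both for
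(\ref{V}) and for the covariant choice $V=(\Box r)/2r$.

After a Fourier transformation in $y$, with momentum $p$, equations
(\ref{sys}) become
\begin{equation}
\partial_t\varphi+p\,n\,\partial_x\varphi=0,\qquad
\partial_t\chi+p\,\partial_x(n\chi)=0 .
\end{equation}
Let $x_t$ be the solution of $\dot x_t=p\,n(x_t,t)$ that starts at $x$, and
let $j_t=\partial x_t/\partial x$. Then $\varphi(x_t,t)=\varphi(x,0)$ and
$j_t\,\chi(x_t,t)=\chi(x,0)$. Start from a physical state,
$M^{1/2}A=M^{1/2}B=\psi(x,p)$, and put $R_t=j_t\,n(x,0)/n(x_t,t)$. Changing
variables from $x_t$ to $x$, we find that the squared norms of $A$ and $B$
are $\int|\psi|^2R_t^{\pm1}dx\,dp$, while their scalar product stays equal
to $\|\psi\|^2$. Therefore
\begin{equation}\label{norm}
\|\Psi_\pm(t)\|_M^2=\frac14\int|\psi(x,p)|^2
\bigl(R_t+R_t^{-1}\pm2\bigr)\,dx\,dp .
\end{equation}

The variable $\xi=x_t-p_0t$ obeys the phase-locking equation
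\[
\dot\xi=p-p_0+\epsilon p\sin\xi,\qquad
\frac d{dt}\ln j_t=\epsilon p\cos\xi .
\]
Suppose that $\Gamma(p)^2=\epsilon^2p^2-(p-p_0)^2$ is positive, and take
$\Gamma(p)>0$. The fixed points of the first equation are then alternately
attracting and repelling, with $\epsilon p\cos\xi=\mp\Gamma(p)$. Every
trajectory that does not start at a repelling point tends to an attracting
one. Since $n$ lies between $1-\epsilon$ and $1+\epsilon$, it follows that
$t^{-1}\ln R_t\to-\Gamma(p)$ for almost all $x$.

Given $\psi\ne0$, choose $p_0\neq0$ in the support of the momentum
distribution $\int|\psi|^2dx$. Let $0<\Gamma'<\epsilon|p_0|$. Then
$\Gamma(p)>\Gamma'$ in a neighbourhood of $p_0$, and there
$e^{-\Gamma't}R_t^{-1}\to\infty$ almost everywhere. Fatou's lemma applied
to (\ref{norm}) gives $e^{-\Gamma't}\|\Psi_\pm(t)\|^2_M\to\infty$.

\Result{4}{In this model, for every nonzero physical state and every
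$\epsilon\in(0,1)$, there is a periodic gauge {\rm(\ref{wave})} in which
\[
\liminf_{t\to\infty}\frac1t\ln\|\Psi_\pm(t)\|_M^2\ge\epsilon|p_0|>0 .
\]}

\section{Conclusion: unitarity, wave function reduction and the
Wheeler--DeWitt equation}

In \cite{Sh05} the product (\ref{chain}) was compared with von Neumann's
alternation of unitary evolution and reduction. Formula (\ref{P}) shows how
far the comparison goes. Unlike a nontrivial projector, $\Pp$ annihilates
no state. It is irreversible in the sense that the reverse change of gauge
does not undo it, and this is caused entirely by discarding $\Psi_-$.

The normalized map
$\varrho\mapsto\Pp\varrho\Pp^\dagger/{\rm tr}(\Pp\varrho\Pp^\dagger)$ keeps
pure states pure and obeys no law of entropy increase. Indeed, if $\eta$ is
not constant, take two states with disjoint supports in which $\cosh^2\eta$
has different mean values $c_1$, $c_2$. The weights of their mixture change
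from the ratio $q_1:q_2$ to $c_1q_1:c_2q_2$. The entropy falls if
$q_1=q_2$ and rises if $c_1q_1=c_2q_2$.

One may also approximate a bounded path of gauges by steps of duration
$\Delta t$ and project after each step. Since $\cosh\eta\le e^{\eta^2/2}$,
the product (\ref{chain}) then multiplies norms by a factor between $1$ and
$\exp(\frac12\sum_j\|\eta_j\|_\infty^2)=1+O(\Delta t)$. The defect
disappears in the limit, by the mechanism of the quantum Zeno effect
\cite{MS}. Result 4 shows that this procedure does not in general
approximate the solutions of (\ref{SE}). It is a different dynamical law.

Our results concern the minisuperspace models (\ref{action}) at fixed $k$,
and scalar products determined by the current gauge. They do not cover
products that depend on the past history of the gauge, transformations that
reverse time or make the lapse singular at finite $Q$, or the full field
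theory. Within these limits the loss of unitarity proposed in \cite{Sh05}
does occur, and no positive definite scalar product removes it. For a
covariant ordering one can retain a conserved nonnegative probability, but
only by passing to the quotient in which the Wheeler--DeWitt equation holds
and the Schr\"odinger evolution is trivial.

\end{document}
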